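\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\sz}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
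\DeclareMathOperator{\Cov}{Cov}

\title[Conditional limit theorems without uniform hyperbolicity]{Conditional limit theorems for open random dynamical systems without uniform hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study i.i.d.\ compositions of smooth local diffeomorphisms of a closed manifold, with nondegenerate noise and an arbitrary Borel hole. We show that the quenched escape rate always exists. Suppose that surviving orbits expand faster than mass escapes, in a moment sense, and that the killed two-point motion is topologically mixing. We then prove quenched Yaglom and conditioning limits with exponential rates, exact survival asymptotics, conditional exponential mixing and a conditional strong law. A conditional central limit theorem follows when the finite-time escape rate is self-averaging. No spectral gap or uniform hyperbolicity is assumed, and the hole need be neither small nor regular. All the conclusions hold for strongly stirred random sine flows with any hole that is not dense.
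\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the orbits of a chaotic system are discarded on entering a hole, one wants to know how fast mass leaks out, how the remaining mass is distributed, and what statistics the long-lived orbits obey. These questions go back to Pianigiani and Yorke \cite{PY}; see \cite{DY} for a survey. In a randomly forced system, such as a cloud of tracers in an irregular open flow \cite{JOAY}, all orbits feel the same forcing. The relevant answers are then \emph{quenched}: they concern almost every single realization of the noise.

Atnip, Froyland, Gonz\'alez-Tokman, Nakano and Vaienti \cite{AFGNV} recently showed that a full set of answers follows from a spectral gap for the open transfer operator cocycle on a Banach algebra of functions. This raises the question of which systems behave in this way. Such a gap is available for classes of random interval maps \cite{AFGV} (see also \cite{Nan,LNN}) and, in higher dimensions, for expanding maps with small holes with Lipschitz boundary \cite[\S6.3]{AFGNV}. We know of no comparable quenched result for nonuniformly hyperbolic diffeomorphisms, although these are what random flows typically produce. For deterministic unimodal maps and billiards, the results of \cite{BDM,DWY} require small holes. If one averages over the noise, one obtains an absorbed Markov chain with a well-developed theory \cite{ELR}, but that chain does not describe a single realization.

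In this paper we replace the spectral gap by conditions on the dynamics. We consider i.i.d.\ local diffeomorphisms in any dimension, with noise that is nondegenerate but may be arbitrarily small. The hole is any Borel set. The quenched escape rate $\kappa$ always exists (Theorem~\ref{A}). Our main hypothesis (E) compares $\kappa$ with a moment Lyapunov exponent of the survivors. For area-preserving surface maps it is satisfied if
\[
\text{escape rate}\;<\;\text{expansion rate of the surviving orbits},
\]
where expansion is measured by a harmonic mean. In the Kantz--Grassberger relation \cite{KG}, expansion rate minus escape rate is entropy, so (E) is a moment form of the statement that the transient is chaotic. Under (E) and an irreducibility condition we obtain Yaglom and conditioning limits (Theorem~\ref{B}), conditional exponential mixing (Theorem~\ref{C}) and a conditional strong law (Theorem~\ref{D}), for all bounded Borel observables. One further hypothesis gives the conditional central limit theorem (Theorem~\ref{E}). For random sine flows of large amplitude all these conclusions hold with holes of measure arbitrarily close to one (Proposition~\ref{sine}).

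For closed systems, it is well known that quenched statements can be deduced from the two-point motion, and that a negative power of the distance is a natural Lyapunov function for that motion \cite{BS,DKK,BBP,BCG,BH}. We use both ideas. With a large hole they do not suffice, because the second moment of the surviving mass may be dominated by rare realizations and decay more slowly than $e^{-2\kappa n}$. Our proof therefore has three steps.
\begin{enumerate}
\item We average only one noise variable in every $L$ and freeze the others. For large $L$ this sparse averaging sees the quenched rates, and it still smooths the two-point motion.
\item We eliminate small scales by a projection of Mori--Zwanzig type \cite{Zw}. The history of the large scales evolves by a quasi-compact cocycle on a sequence space. No space of functions adapted to the map or the hole is needed.
\item We show that the leading exponent of this cocycle is simple. Since there is no closed system to perturb from, we work with extremal positive solutions.
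\end{enumerate}

The results do not contain those of \cite{AFGNV}, which allow deterministic maps and general ergodic driving. We also do not obtain a Berry--Esseen bound or a large deviation principle, and we do not know whether the extra hypothesis in Theorem~\ref{E} can be removed.

Section~\ref{s:set} describes the setting, Section~\ref{s:res} states the results, and Section~\ref{s:ex} gives examples. Theorem~\ref{A} is proved in Section~\ref{s:A}. Section~\ref{s:coc} carries out steps (1) and (2), and Section~\ref{s:sim} step (3). Theorems~\ref{B}--\ref{E} are proved in Section~\ref{s:lim}, and the sine flow is treated in Appendix~\ref{s:app}.

\section{Open random dynamical systems}\label{s:set}

\subsection{The random maps}
Let $M$ be a closed Riemannian manifold of dimension $d\ge1$ with normalized volume $m$. Let $\hat m$ be the normalized volume on the unit tangent bundle $SM$. Let $\cU$ be an open subset of a Euclidean space, and let $(u,x)\mapsto T_ux$ be a smooth map $\cU\times M\to M$ such that each $T_u$ is a local diffeomorphism.

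Let $q$ be a bounded, lower semicontinuous probability density with compact support in $\cU$, and put $\cU_0=\{q>0\}$. The noise $\omega=(u_t)_{t\in\mathbb Z}$ is i.i.d.\ with density $q$. Its law is $\PP$ and the shift is $\sigma$. We write $T_{a,b}=T_{u_{b-1}}\circ\dots\circ T_{u_a}$. The following is assumed throughout.

\begin{itemize}
\item[(N)] \emph{Nondegeneracy.} For all $x\ne y$ the map $u\mapsto(T_ux,T_uy)$ is a submersion $\cU\to M\times M$. For all $(x,v)\in SM$ the map $u\mapsto(T_ux,D_xT_uv/|D_xT_uv|)$ is a submersion $\cU\to SM$.
\end{itemize}

Conditions of this kind are classical; compare \cite{LY}. Every smooth local diffeomorphism $f$ has arbitrarily small random perturbations satisfying (N). Indeed, by compactness there are finitely many vector fields $X_i$ such that the vectors $(X_i(x),X_i(y))$ span $T_xM\times T_yM$ for $x\neq y$, and the vectors $(X_i(x),\nabla_vX_i)$ span $T_xM\times T_xM$ for $v\ne0$. We call such a family \emph{spanning}. If $U_u$ is the time-one map of $\sum u_iX_i$, then $T_u=U_u\circ f$ satisfies (N) for small $u$. For $d\ge2$ the fields can be chosen divergence free.

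Integration along fibres gives the following consequences of (N).
\begin{itemize}
\item[(N1)] Let $0\le\chi\in C_c^\infty(\cU)$. The image of $\chi\,du$ under $u\mapsto(T_ux,T_uy)$ has a density that is jointly smooth in $(x,y)$, $x\ne y$, and the target point. It is positive at $(T_ux,T_uy)$ if $\chi(u)>0$.
\item[(N2)] For $\delta>0$, the laws of $(T_{u_0}x,T_{u_0}y)$ with $\operatorname{dist}(x,y)\ge\delta$ have uniformly bounded densities, which form a compact subset of $L^1(m\otimes m)$.
\item[(N3)] The one-step transition probabilities on $SM$ have uniformly bounded densities.
\end{itemize}
For (N2) and (N3), dominate $q$ by a function in $C_c^\infty(\cU)$ and approximate it in $L^1$ by such functions.

\subsection{The hole and the conditioned measures}
Let $H\subset M$ be a Borel set, $G=M\setminus H$ and $g=\one_G$. We write $\bar G$ for the support of $m|_G$. Put
\[
X_{a,b}=\{x:T_{a,t}x\in G\text{ for }a\le t<b\},\qquad Z_{a,b}=m(X_{a,b}).
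\]
The open transfer operators act on finite signed measures by $\cL_t\xi=(T_{u_t})_*(g\xi)$, and $\cL_{a,b}=\cL_{b-1}\cdots\cL_a$. We write both $\xi(f)$ and $\ip f\xi$ for $\int f\,d\xi$.

If $Z_{a,b}>0$, let $m_{a,b}$ be the law of the orbit $x_t=T_{a,t}x_a$ when $x_a$ is distributed as $m$ conditioned on $X_{a,b}$. For $a\le0\le b$, let $\pi^{a,b}_\omega$ be the law of $x_0$ under $m_{a,b}$. Finally, for $p\ge0$ put
\[
\Theta_{a,b}(p)=\int_{SM}\one_{X_{a,b}}(x)\,|D_xT_{a,b}v|^{-p}\,d\hat m(x,v),
\]
so that $\Theta_{a,b}(0)=Z_{a,b}$.

\section{Main results}\label{s:res}

\subsection{Escape rate and hypotheses}

\begin{thmx}[Escape Rate]\label{A}
For every Borel hole and every $p\ge0$ there is a constant $\kappa(p)\in(-\infty,\infty]$ such that $\frac1n\log\Theta_{0,n}(p)\to-\kappa(p)$ almost surely. In particular, the quenched escape rate $\kappa:=\kappa(0)$ exists.
\end{thmx}

An \emph{admissible path} is a sequence $(x_t,y_t)$ in $\bar G\times\bar G$ such that, for each $t$, $(x_{t+1},y_{t+1})=(T_ux_t,T_uy_t)$ for some $u\in\cU_0$. The \emph{core} is the set of pairs $x\ne y$ that lie on a bi-infinite admissible path. Our two hypotheses are as follows.

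\begin{itemize}
\item[(E)] \emph{Expansion beats escape.} We have $\kappa<\infty$, and $\kappa(p)>2\kappa$ for some $p\in(0,d)$.
\item[(I)] \emph{Irreducibility.} Given two pairs in the core, there are admissible paths of every sufficiently large length from the first to the second.
\end{itemize}

\begin{remark}
For $A\in SL_2(\RR)$, the mean of $|Av|^{-1}$ over unit vectors is comparable to $\|A\|^{-1}\log(2\|A\|)$. Thus for area-preserving surface diffeomorphisms, (E) with $p=1$ reads
\[
\kappa<-\lim_{n\to\infty}\frac1n\log m_{0,n}\big(\|D_{x_0}T_{0,n}\|^{-1}\big).
\]
\end{remark}

\subsection{Conditional measures and conditional mixing}

\begin{thmx}[Yaglom Limit and Conditioning Limit]\label{B}
Assume {\rm(E)} and {\rm(I)}. There are $c>0$ and random probability measures $\pi_\omega^{a,b}$, now defined also for $a=-\infty$ or $b=\infty$, with the following properties.
\begin{enumerate}
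\item For every bounded Borel $f$, almost surely, for all large $R$,
\[
\sup_{-\infty\le a\le0\le b\le\infty}\big|\pi_\omega^{a,b}(f)-\pi_\omega^{a\vee(-R),\,b\wedge R}(f)\big|\le e^{-cR}.
\]
In particular, the conditioning limit $\nu_\omega=\pi_\omega^{0,\infty}$, the Yaglom limit $\eta_\omega=\pi_\omega^{-\infty,0}$ and the two-sided limit $\mu_\omega=\pi_\omega^{-\infty,\infty}$ are approached exponentially fast.
\item Almost surely $\nu_\omega(X_{0,\infty})=\mu_\omega(X_{0,\infty})=1$ and $(T_{u_0})_*\mu_\omega=\mu_{\sigma\omega}$.
\item With $\lambda_\omega=\eta_\omega(G)$ we have $\cL_0\eta_\omega=\lambda_\omega\eta_{\sigma\omega}$ and $\EE\log\lambda=-\kappa$. Almost surely, for some $C_\omega\in(0,\infty)$,
\[
Z_{0,n}=\big(C_\omega+O(e^{-cn})\big)\,\lambda_\omega\lambda_{\sigma\omega}\cdots\lambda_{\sigma^{n-1}\omega}.
\]
\end{enumerate}
\end{thmx}

\begin{thmx}[Conditional Exponential Mixing]\label{C}
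Assume {\rm(E)} and {\rm(I)}. There is $c>0$ such that for all bounded Borel $\psi$ and $f$, almost surely, for all large $n$,
\[
\sup_{N\ge n}\big|m_{0,N}\big(\psi(x_0)f(x_n)\big)-\nu_\omega(\psi)\,\pi_{\sigma^n\omega}^{-\infty,N-n}(f)\big|\le e^{-cn}.
\]
\end{thmx}

Let $\zeta=\psi m$ be a probability measure with bounded density, and let $\zeta_N$ be $\zeta$ conditioned on $X_{0,N}$. As in \cite{AFGNV}, we work on the event $\{\nu_\omega(\psi)>0\}$, which is certain if $\inf\psi>0$. On this event Theorem~\ref{C} gives $\zeta_n(f(x_n))=\eta_{\sigma^n\omega}(f)+O(e^{-cn})$, so the survivors forget their initial distribution.

\subsection{Conditional limit laws}
Let $f$ be a bounded real Borel function and $S_n=\sum_{t<n}f(x_t)$.

\begin{thmx}[Conditional Strong Law]\label{D}
Assume {\rm(E)} and {\rm(I)}. Almost surely on $\{\nu_\omega(\psi)>0\}$, for every $\delta>0$,
\[
\sum_{n\ge1}\ \sup_{N\ge n}\zeta_N\big(|S_n/n-\EE\mu_\omega(f)|>\delta\big)<\infty.
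\]
\end{thmx}

By the Borel--Cantelli lemma, this implies the strong law in the form introduced in \cite{AFGNV}. We write $O(n^{-\infty})$ for a quantity that is $O(n^{-\tau})$ for every $\tau$. The last theorem uses one more hypothesis.

\begin{itemize}
\item[(SA)] \emph{Self-averaging.} For every $\eps>0$, $\PP(Z_{0,n}<e^{-(\kappa+\eps)n})=O(n^{-\infty})$.
\end{itemize}

\begin{thmx}[Conditional Central Limit Theorem]\label{E}
Assume {\rm(E)}, {\rm(I)} and {\rm(SA)}. The series
\[
\Sigma^2=\EE\Big[\Var_{\mu_\omega}(f)+2\sum_{t\ge1}\Cov_{\mu_\omega}(f,f\circ T_{0,t})\Big]
\]
converges absolutely, and $\Sigma^2\ge0$. Almost surely on $\{\nu_\omega(\psi)>0\}$, for every sequence $N_n\ge n$, the law of
\[
\frac1{\sqrt n}\sum_{t<n}\big(f(x_t)-\mu_{\sigma^t\omega}(f)\big)
\]
under $\zeta_{N_n}$ converges to $\mathcal N(0,\Sigma^2)$, with convergence of all moments.
\end{thmx}

\section{Examples}\label{s:ex}

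\subsection{Random sine flows with large holes}
A horizontal and a vertical sine shear on $\TT^2$ compose to
\[
f_K(x,y)=(x',\,y+K\sin2\pi x'),\qquad x'=x+K\sin2\pi y.
\]
Let $U_u$ be generated by a spanning family of divergence free fields. Let $u,u'$ be independent and uniform in a sufficiently small open cube about $0$, and put $T_{(u,u')}=U_{u'}\circ f_K\circ U_u$. These area-preserving diffeomorphisms are isotopic to the identity, so none of them is Anosov.

\begin{proposition}\label{sine}
Fix the noise and $r>0$. For all large $K$, the conclusions of Theorems~\ref{B}--\ref{E} hold for every Borel hole whose complement contains a disc of radius $r$.
\end{proposition}

The proof is in Appendix~\ref{s:app}. There we check (SA), and we check directly the two estimates for which (E) and (I) are used.

\subsection{Expanding maps with large irregular holes}
On $\TT^d$ let $T_u(x)=bx+u^0+\sum_iu^iX_i(x)$. Here $b\ge2$ is an integer, the $X_i$ are spanning, $u^0$ is uniform in $(-1,1)^d$, and $(u^i)$ is uniform in a small open cube. Let $H$ be any Borel set with $m(H)<1/2$ whose closure omits at least two points of each fibre of $x\mapsto bx$. Its boundary may have positive measure.

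If the cube is small enough, every point has two $T_u$-preimages in $G$, and the singular values of $DT_u$ are within $\eps$ of $b$. Hence
\[
\kappa\le d\log(b+\eps)-\log2,\qquad\kappa(p)\ge\kappa+p\log(b-\eps),
\]
and (E) holds for $p$ close to $d$.

For (I), note that $m(G)>1/2$. So any pair can be translated into $\bar G\times\bar G$ by the choice of $u^0$, and only the difference $y-x$ has to be controlled. One step reaches an open set of differences, and repeated multiplication by $b$ maps this set onto $\TT^d$. Thus Theorems~\ref{B}--\ref{D} apply.

\section{Proof of Theorem \ref{A}}\label{s:A}

Fix $p$ and omit it from the notation. Let $J\subset[0,n)$ be a set of times. Applying (N3) at each time in $J$ gives
\begin{equation}\label{cut}
\EE[\Theta_{0,n}\mid u_t,\ t\notin J]\le C^{|J|}\prod\Theta_{a,b},
\end{equation}
where the product runs over the maximal intervals $[a,b)$ of $[0,n)\setminus J$. Also, the image of $\hat m$ under each single map has uniformly bounded density, so
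\begin{equation}\label{left}
\Theta_{0,n}\le C\,\Theta_{1,n}.
\end{equation}
By \eqref{left}, $\lambda=\liminf\frac1n\log\Theta_{0,n}$ satisfies $\lambda\le\lambda\circ\sigma$. It is therefore almost surely a constant in $[-\infty,\infty)$.

Fix a real $c>\lambda$ and $\eps>0$. Choose $R$ so that, with probability greater than $1-\eps$, we have $\Theta_{0,k}\le e^{ck}$ for some $k\in[1/\eps,R]$. Go through $[0,n)$ from the left. If at time $a$ there is such a $k$ for $\sigma^a\omega$ with $a+k<n$, keep $[a,a+k)$, put $a+k$ in $J$, and continue from $a+k+1$. Otherwise put $a$ in $J$. By Birkhoff's theorem, $|J|\le3\eps n$ for large $n$.

There are $e^{o_\eps(1)n}$ sets of at most this size. By Markov's inequality and Borel--Cantelli, for large $n$ the bound \eqref{cut} holds for all of them without the expectation, up to a factor $e^{o_\eps(1)n}$. Hence $\limsup\frac1n\log\Theta_{0,n}\le c+o_\eps(1)$. This proves Theorem~\ref{A}.

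\medskip
For a family of random variables $X$ and numbers $x>0$, we write $X\lesssim x$ if
\[
\EE|X|^s\le Cx^s
\]
with $s\in(0,1]$ and $C$ uniform over the family. Such bounds can be multiplied, by Cauchy--Schwarz with a smaller $s$. They can be summed along geometric sequences, since $t\mapsto t^s$ is subadditive. They imply $\PP(|X|>e^{\eps n}x)\le Ce^{-s\eps n}$. If $N_j\geq0$ are bounded and i.i.d.\ with $\EE\log N_0<-\gamma$, then $N_1\cdots N_n\lesssim e^{-\gamma n}$.

\begin{lemma}\label{Z}
\begin{enumerate}
\item $\limsup\frac1n\EE\log\Theta_{0,n}(p)\le-\kappa(p)$.
\item $Z_{a,b}\lesssim e^{-\kappa'(b-a)}$ for every $\kappa'<\kappa$.
\item Suppose $\kappa<\infty$. Let $R_\eps(\omega)$ be the least positive integer such that
\[
Z_{a,b}\ge e^{-\kappa(b-a)-\eps R}\quad\text{whenever }R\ge R_\eps\text{ and }-R\le a\le b\le R.
\]
Almost surely $R_\eps<\infty$, and $R_\eps(\sigma^n\omega)\le n$ for large $n$. Under {\rm(SA)}, $\PP(R_\eps>R)=O(R^{-\infty})$.
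\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is Fatou's lemma, since $\Theta_{0,n}\le C^n$. For (2), use \eqref{cut} with $J$ the multiples of an integer $k$ so large that $\EE\log(CZ_{1,k})<-\kappa'k$.

For (3), take an event of positive probability on which $Z_{0,n}\ge ce^{-(\kappa+\eps/4)n}$ for all $n$. By Birkhoff's theorem, each $a\in[-R,R]$ is preceded by a visit $a'$ to this event with $a-a'=o(R)$. By \eqref{left}, $Z_{a,b}\ge C^{-(a-a')}Z_{a',b}$. So $R_\eps<\infty$. The definition gives $R_\eps(\sigma^n\omega)\le n$ once $n\ge R_{\eps/2}(\omega)$. Under (SA), take a union bound over the windows of length at least $\eps'R$, with $\eps'$ small. Shorter windows are covered because $Z_{a,b}$ decreases in $b$.
\end{proof}

\section{A quasi-compact cocycle}\label{s:coc}

Assume (E). Fix $p$ as in (E), and fix $\gamma$ with $\kappa<\gamma<\kappa(p)/2$.

\subsection{Sparse averaging}
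Embed $M$ isometrically in some $\RR^D$ and put $V(x,y)=|x-y|^{-p}$. Since $p<d$, $V$ is integrable. Let $\fM$ be the Banach space of signed measures $\rho$ on $M\times M$ with $\|\rho\|=\int V\,d|\rho|<\infty$. The \emph{energy} of a measure on $M$ is
\begin{equation}\label{energy}
I(\xi)=\int V\,d(\xi\otimes\xi)=c\int_{\RR^D}|\hat\xi(k)|^2|k|^{p-D}\,dk.
\end{equation}
Let $\cK=\EE(T_{u_0}\times T_{u_0})_*$ be the two-point operator. It is bounded on $\fM$: near the diagonal the maps are uniformly bi-Lipschitz, and away from it (N2) applies.

Let $\cP_\eps$ be the Voronoi partition of a maximal $\eps$-separated set. Its cells have diameter at most $2\eps$ and volume at least $c\eps^d$. Define
\[
\Pi\xi=\sum_{P\in\cP_\eps}\xi(P)\frac{m|_P}{m(P)},\qquad Q=1-\Pi.
\]
If $x\in P$, the mean of $V(\cdot,y)$ over $P$ is at most $CV(x,y)$. To see this, treat the cases $|x-y|\le4\eps$ and $|x-y|>4\eps$ separately. Thus $\Pi\otimes1$, $1\otimes\Pi$ and $Q\otimes Q$ are bounded on $\fM$, \emph{uniformly in $\eps$}. By approximation with continuous densities, $(Q\otimes Q)\rho\to0$ as $\eps\to0$ for every absolutely continuous $\rho\in\fM$. The convergence is uniform on compact sets of such $\rho$.

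Given $L\ge1$, put
\[
B_j=\cL_{jL,(j+1)L},\qquad\cG=\sigma(u_t:L\nmid t),\qquad\mathsf S_j=\EE[B_j\otimes B_j\mid\cG].
\]
So only the first noise variable of each block is averaged.

\begin{lemma}\label{key}
There are $L$ and $\eps$ such that the i.i.d.\ variables $N_j=\|(Q\otimes Q)\mathsf S_j\|^{1/2}$ satisfy $\EE\log N_0<-\gamma L$. Both $N_j$ and $\|\mathsf S_j\|$ are bounded.
\end{lemma}

\begin{proof}
The norm of a kernel operator $S$ on $\fM$ is $\sup_{x\ne y}\|S\delta_{(x,y)}\|/V(x,y)$. Fix $L$. There is a nonrandom $\delta=\delta(L)$ such that
\[
|T_{0,L}x-T_{0,L}y|\ge\tfrac12|x-y|\,|D_xT_{0,L}v|\qquad\text{for }|x-y|<\delta,
\]
where $v$ is the unit vector at $x$ pointing to $y$. For such pairs we ignore the killing of $y$ and apply (N3) to $u_0$. This gives
\[
\|\mathsf S_0\delta_{(x,y)}\|\le C\,\Theta_{1,L}(p)\,V(x,y),
\]
with $C$ independent of $L$.

Now let $|x-y|\ge\delta$. The operator $\cL_{1,L}\otimes\cL_{1,L}$ contracts $L^1$ and is bounded on $L^\infty$, uniformly in the noise. By (N2), the measures $\mathsf S_0\delta_{(x,y)}$ have uniformly bounded densities, and for each $\omega$ they form a relatively compact set in $L^1$. Since $V$ is integrable, this set is relatively compact in $\fM$. So $Q\otimes Q\to0$ uniformly on it as $\eps\to0$.

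Hence $\|\mathsf S_0\|$ and $N_0$ are bounded uniformly in $\eps$, and $\limsup_{\eps\to0}N_0^2\le C'\Theta_{1,L}(p)$ with $C'$ independent of $L$. By Lemma~\ref{Z}(1) we can choose $L$ with $\EE\log(C'\Theta_{1,L}(p))<-2\gamma L$. Fatou's lemma then provides $\eps$.
\end{proof}

This is the only use of the inequality in (E). We fix $L$ and $\Pi$. \emph{Until the end of Section~\ref{s:sim}, time is counted in blocks}, unless stated otherwise. Thus $\sigma$ stands for $\sigma^L$, and $\kappa,\gamma$ are multiplied by $L$. The symbol $\kappa'$ denotes any number below $\kappa$. The \emph{past} and \emph{future} are the noise variables before time $0$ and from time $0$ on.

Put $B_{i,j}=B_{j-1}\cdots B_i$ and $D_{i,j}=(QB_{j-1})\cdots(QB_i)$. Insert $\Pi+Q$ after each block, and sort the terms by the first or by the last $\Pi$. This gives
\begin{align}
B_{i,j}&=D_{i,j}+\sum_{i<k\le j}B_{k,j}\,\Pi B_{k-1}D_{i,k-1}\label{first}\\
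&=D_{i,j}+\sum_{i<k\le j}D_{k,j}\,\Pi B_{i,k}.\label{last}
\end{align}

For a random measure $\xi$ put $\sz\xi=\|\EE[\xi\otimes\xi\mid\cG]\|^{1/2}$. Suppose that $\xi$ depends only on the noise before time $i$. By independence, $\EE[B_i\xi\otimes B_i\xi\mid\cG]=\mathsf S_i\EE[\xi\otimes\xi\mid\cG]$. Let $\psi$ be a bounded Borel function, and let $\varphi$ be a uniformly bounded Borel function that may depend on the noise from time $i$ on. Then
\begin{equation}\label{rules}
\begin{gathered}
\sz{D_{i,j}\xi}\le N_i\cdots N_{j-1}\sz\xi,\qquad\sz{B_i\xi}\le C\sz\xi,\qquad\sz{\psi\xi}\le\|\psi\|_\infty\sz\xi,\\
\EE[\ip\varphi\xi^2\mid\cG]\le C\|\varphi\|_\infty^2\sz\xi^2,\qquad\EE[I(\xi)\mid\cG]\le\sz\xi^2.
\end{gathered}
\end{equation}
Moreover $N_i\cdots N_{j-1}\lesssim e^{-\gamma(j-i)}$.

\subsection{The cocycle of histories}
Fix $\theta$ with $e^{-\gamma}<\theta<e^{-\kappa}$. Give the finite-dimensional space $\mathsf R=\operatorname{range}\Pi$ a Euclidean norm, and define the Hilbert space
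\[
\cH=\Big\{z=(z_r)_{r\ge0}:z_r\in\mathsf R,\ |z|^2=\sum_r\theta^{2r}|z_r|^2<\infty\Big\}.
\]
At time $n$, the entry $z_r$ represents the coarse-grained state $r$ blocks earlier. The full state is then the formal series $\sum_rD_{n-r,n}z_r$. Accordingly, define
\[
O_n(\varphi)z=\sum_{r\ge0}\ip\varphi{D_{n-r,n}z_r},\qquad
A_nz=\Big(\sum_{r\ge0}\Pi B_nD_{n-r,n}z_r,\ z_0,\ z_1,\dots\Big).
\]
Here $\varphi$ is bounded and may depend on the noise from time $n$ on. By \eqref{rules} these series converge almost surely in operator norm, their $r$th terms being $\lesssim(e^{-\gamma}/\theta)^r$. In particular, $\|A_n\|\lesssim1$ and $\|O_n(\varphi)\|\lesssim\|\varphi\|_\infty$. Each term is continuous in $\varphi\in L^1(m)$, so
\begin{equation}\label{cont}
\|O_0(\varphi_k)\|\to0\text{ in probability if }\varphi_k\to0\text{ boundedly and }m\text{-a.e.}
\end{equation}

Write $A_{i,j}=A_{j-1}\cdots A_i$, and $\iota e=(e,0,0,\dots)$ for $e\in\mathsf R$. The definitions give
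\begin{equation}\label{inter}
\begin{gathered}
O_{n+1}(\varphi)A_n=O_n(B_n^*\varphi),\qquad O_j(\varphi)A_{i,j}\iota e=\ip\varphi{B_{i,j}e},\\
A_{i,j}\iota e=(\Pi B_{i,j}e,\ \Pi B_{i,j-1}e,\ \dots,\ e,\ 0,\dots).
\end{gathered}
\end{equation}
Elements of $\mathsf R$ have bounded densities. So Lemma~\ref{Z}(2) yields
\begin{equation}\label{Aiota}
\|A_{i,j}\iota\|\lesssim e^{-\kappa'(j-i)}.
\end{equation}

By \eqref{first}, a general measure $\xi$ at time $0$ enters the cocycle through the sequence
\[
y(\xi)=(y_k(\xi))_{k\ge1},\qquad y_k(\xi)=\Pi B_{k-1}D_{0,k-1}\xi.
\]
Let $\cY$ be the Hilbert space of sequences in $\mathsf R$ with $|y|^2=\sum_k\theta^{-2k}|y_k|^2<\infty$. If $\xi$ depends only on the past, \eqref{rules} gives
\begin{equation}\label{ybound}
\EE[|y(\xi)|^2\mid\cG]\le\Upsilon\sz\xi^2,\qquad\Upsilon=C\sum_k\theta^{-2k}(N_0\cdots N_{k-2})^2<\infty\quad\text{a.s.}
\end{equation}
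Hence, for bounded Borel $\psi$, the formula $Y(\psi)z=\sum_ry(\psi D_{-r,0}z_r)$ almost surely defines a bounded operator $\cH\to\cY$. Its $k$th component has norm $\lesssim e^{-\gamma k}$.

The sum $\sum_{P\in\cP_\eps}\sz{\one_P\xi}^2$ is at most the integral of $V$ over $\{|x-y|\le2\eps\}$ against $|\EE[\xi\otimes\xi\mid\cG]|$. By \eqref{ybound} and dominated convergence, as $\eps\to0$ with $\Pi$ fixed,
\begin{equation}\label{diag}
\sum_{P\in\cP_\eps}\|Y(\one_P)\|^2\to0,\qquad\sum_{P\in\cP_\eps}|y(\one_P\xi)|^2\to0\qquad\text{in probability}.
\end{equation}
The second limit holds for every fixed positive measure $\xi$ of finite energy.

\subsection{The Oseledets splitting}
The operator $A_n$ is injective. It is the sum of a finite rank operator and the shift $\mathsf s$, which has norm $\theta$. Expanding the product gives
\begin{equation}\label{expand}
A_{0,n}z=\mathsf s^nz+\sum_{k=1}^nA_{k,n}\iota\,(Y(1)z)_k.
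\end{equation}
With \eqref{Aiota} this shows that $\|A_{0,n}\|\lesssim e^{-\kappa'n}$. On the other hand, the zeroth entry of $A_{0,n}\iota m$ has mass $Z_{0,nL}$. So the top Lyapunov exponent is $-\kappa$, while the index of compactness is at most $\log\theta<-\kappa$.

We apply the multiplicative ergodic theorem for strongly measurable, log-integrable, quasi-compact cocycles on separable Banach spaces (\cite{LL}; \cite[Theorem~2.10]{GQ}). It gives measurable equivariant projections $\mathsf E_n$, with tempered norms, onto finite-dimensional spaces $E_n\neq0$. They satisfy $A_nE_n=E_{n+1}$ and
\[
\|(A_{0,n}|_{E_0})^{\pm1}\|=e^{\mp\kappa n+o(n)},\qquad\|A_{k,n}(1-\mathsf E_k)\|\le C(\sigma^k\omega)\vartheta^{n-k},
\]
with $\vartheta<e^{-\kappa}$ and $C(\cdot)$ tempered. The space $E_0$ consists of the vectors that have a backward orbit growing at exponential rate at most $\kappa$. Hence it depends only on the past. Below we increase $\vartheta$ when necessary, keeping $\theta<\vartheta<e^{-\kappa}$.

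Define a bounded operator $\widehat W:\cY\to E_0$ by $\widehat Wy=\sum_k(A_{0,k}|_{E_0})^{-1}\mathsf E_k\iota y_k$. Summing geometric series gives
\begin{equation}\label{asym}
\sum_{k=1}^nA_{k,n}\iota y_k=A_{0,n}\widehat Wy+O(\vartheta^n).
\end{equation}
By \eqref{expand}, $\widehat WY(1)=\mathsf E_0$. By \eqref{first}, for fixed bounded $\psi,\varphi$, almost surely,
\begin{equation}\label{asym2}
O_0(\psi B_{0,n}^*\varphi)z=O_n(\varphi)A_{0,n}\widehat WY(\psi)z+O(\vartheta^n)\qquad\text{for all }z\in\cH.
\end{equation}

The left side of \eqref{asym} involves only the future, by \eqref{inter}. Therefore \emph{$\ker\widehat W$ depends only on the future}. Let $\mathsf p$ be the orthogonal projection of $\cY$ onto $(\ker\widehat W)^\perp$, and put
\[
W(\xi)=\mathsf p\,y(\xi).
\]
If $B_{0,n}\xi=0$ for some $n$, then $W(\xi)=0$. Indeed, for $y=y(\xi)$ the left side of \eqref{asym} equals $(\Pi B_{0,n}\xi,\dots,\Pi B_{0,1}\xi,0,\dots)$, which is then $O(\theta^n)$.

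\section{Simplicity of the leading exponent}\label{s:sim}

\begin{proposition}\label{simple}
Under {\rm(E)} and {\rm(I)}, $\dim E_0=1$. Consequently
\[
\lambda^{(2)}:=\lim_{n\to\infty}\frac1n\log\|\wedge^2A_{0,n}\|<-2\kappa.
\]
\end{proposition}

We first find a random measure all of whose pieces have proportional images under $W$. We then use the noise and (I) to transfer this property to all measures. Changing $H$ by a null set does not change the cocycle, so in this section we assume $G\subset\bar G$.

\subsection{Positive solutions}
Let $\mathcal D\ni1$ be a countable dense $\mathbb Q$-subspace of $C(M)$. Let $\cC_0$ be the closed cone of all $z\in E_0$ such that
\begin{equation}\label{cone}
O_{-k}(\varphi)\,(A_{-k,0}|_{E_{-k}})^{-1}z\ge0\qquad\text{for all }k\ge0\text{ and }0\le\varphi\in\mathcal D.
\end{equation}
It depends only on the past. We fix an enumeration of these constraints, and put $\cC_n=\cC_0\circ\sigma^n$.

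Each $z\in\cC_0$ defines a positive measure $\bar z$ by $\bar z(\varphi)=O_0(\varphi)z$ for $\varphi\in\mathcal D$. By \eqref{cont} and the monotone class theorem, this identity holds for each bounded Borel $\varphi$, almost surely and for all $z\in\cC_0$ at once. By Fubini's theorem, $\varphi$ may also depend on the future. With \eqref{inter} it follows that
\[
A_0\cC_0=\cC_1,\qquad\overline{A_0z}=B_0\bar z,\qquad Y(\psi)z=y(\psi\bar z).
\]
Taking for $\varphi$ the indicators of the cells defining $\Pi$, at each past time, shows that all entries of $z$ are positive measures. So $\cC_0\cap-\cC_0=\{0\}$. Taking for $\varphi$ the exponentials in \eqref{energy}, we obtain from Minkowski's inequality and \eqref{rules}
\[
I(\bar z)^{1/2}\le\sum_rI(D_{-r,0}z_r)^{1/2}<\infty.
\]

The cone is nontrivial. Indeed, let $e=\mathsf E_0\iota m$, which is nonzero by Theorem~\ref{A}. For $0\le\varphi\in\mathcal D$,
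\[
O_n(\varphi)A_{0,n}e=\ip\varphi{B_{0,n}m}+O(\vartheta^n)\ge-O(\vartheta^n).
\]
So the unit vectors $A_{0,n}e/|A_{0,n}e|$ satisfy each fixed constraint for $\cC_n$ up to an error tending to $0$. Suppose that $\cC_0=\{0\}$ with positive probability. By compactness there is $J$ such that, with positive probability, every unit vector of $E_0$ violates one of the first $J$ constraints by at least $1/J$. This contradicts Poincar\'e recurrence.

An \emph{adapted vector} is a random unit vector $v\in\cC_0$, defined on an invertible measure-preserving extension of the noise, with two properties: $v\circ\sigma=A_0v/|A_0v|$, and the pair (past, $v$) is independent of the future.

\begin{lemma}
There is an adapted vector that almost surely spans an extreme ray of $\cC_0$.
\end{lemma}

\begin{proof}
We use the Krylov--Bogolyubov construction of Markov invariant measures \cite[\S\S1.5--1.7]{Arn}. Suppose we are given a nonempty, equivariant, compact random set of unit vectors that depends only on the past. Take a measurable section, and average the Dirac masses at its normalized images from the times $-1,\dots,-n$. Any limit point in the narrow topology is an invariant measure carried by the set, and its disintegration depends only on the past. Applied to the unit vectors of $\cC_0$, this gives an adapted vector $v$.

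Let $F(v)$ be the smallest face of $\cC_0$ containing $v$. Consider the unit vectors in the relative boundary of $F(v)$ if $\dim F(v)\ge2$, and $\{v\}$ otherwise. This set is compact, and it is nonempty because the cone contains no line. It is equivariant because $A_0:\cC_0\to\cC_1$ is a linear bijection. Repeat the construction with this set over the extension, counting $v$ as part of the past. We obtain an adapted vector $v'$ with $\dim F(v')\le\max(1,\dim F(v)-1)$. Finitely many repetitions finish the proof.
\end{proof}

We fix such a vector $v$. Since $\widehat Wy(\bar v)=v$, we have $W(\bar v)\ne0$.

\begin{lemma}\label{line}
For every bounded Borel $\psi$, almost surely $W(\psi\bar v)\in\RR\,W(\bar v)$.
\end{lemma}

\begin{proof}
We may assume $0\le\psi\le1$. We must show that $e=\widehat WY(\psi)v$ lies in $\RR v$. For $0\le\varphi\in\mathcal D$,
\[
0\le O_0(\psi B_{0,n}^*\varphi)v\le O_0(B_{0,n}^*\varphi)v=O_n(\varphi)A_{0,n}v.
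\]
Put $e_n=A_{0,n}e/|A_{0,n}v|$. By \eqref{asym2}, both $e_n$ and $v\circ\sigma^n-e_n$ satisfy each fixed constraint for $\cC_n$ up to an error tending to $0$.

Let $K_J$ be the set of $z\in E_0$ such that $z$ and $v-z$ satisfy the first $J$ constraints up to $1/J$. By extremality, these closed convex sets decrease to the segment $[0,1]v$. Since $E_0$ is finite-dimensional, $\sup_{z\in K_J}\operatorname{dist}(z,\RR v)\to0$. By Egorov's theorem this convergence is uniform on an event $\Omega'$ of probability arbitrarily close to $1$. Hence $\operatorname{dist}(e_n,\RR\,v\circ\sigma^n)\to0$ along the return times to $\Omega'$.

Consider the cocycle induced by $A_0/|A_0v|$ on $E_0/\RR v$, over the first return map to $\Omega'$. All its exponents are zero. The vectors that it sends to $0$ asymptotically form a measurable equivariant subspace, which contains the class of $e$. Wherever this subspace is nonzero, the logarithm of the absolute determinant on it is a Birkhoff sum that tends to $-\infty$ and is $o(n)$. But by Kesten's theorem \cite{Kes}, the partial sums $s_n$ of a stationary real sequence satisfy $\liminf s_n/n>0$ almost everywhere on $\{s_n\to\infty\}$. So the subspace is zero, and $e\in\RR v$ on $\Omega'$.
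\end{proof}

\subsection{Spreading by the noise}
Call a product $O\times O'$ of open sets \emph{null} if $W(\psi m)\wedge W(\psi'm)=0$ almost surely, for all bounded Borel $\psi,\psi'$ vanishing outside $O,O'$ respectively. By \eqref{ybound} it suffices to check this for $\psi\in C_c^\infty(O)$ and $\psi'\in C_c^\infty(O')$. Since $W$ depends only on the future, the identity then also holds when $\psi,\psi'$ depend on the past.

Let $\Lambda^+$ be the set of points whose forward orbit under $\omega$ stays in $\bar G$. Let $\Lambda^-$ be the set of points having a backward orbit that lies in $\bar G$ at all negative times. Each is a decreasing intersection of the compact sets defined by finite time conditions. Any two distinct points of $\Lambda^+\cap\Lambda^-$ form a pair in the core.

\begin{lemma}\label{null}
Every pair in the core has a null neighbourhood.
\end{lemma}

\begin{proof}
In this proof $t$ counts single steps. Put $\xi_t=g\,\cL_{0,t}\bar v$ and $\rho_t=\EE[\xi_t\otimes\xi_t]$. Then $\rho_{t+1}=(g\otimes g)\cK\rho_t$. Since $\cK$ is bounded on $\fM$, each $\xi_t$ has finite energy almost surely.

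\emph{Step 1: $\supp\rho_0$ meets the core.} The vectors $W(\one_P\bar v)$, $P\in\cP_\eps$, add up to $W(\bar v)\ne0$. By \eqref{diag}, the number of nonzero ones tends to infinity in probability. Each cell touches boundedly many others. So, for some $\eps$, there are two such cells with disjoint closures. For each of them, $B_{0,n}(\one_P\bar v)\ne0$ for all $n$, and hence $\bar P\cap\supp\xi_0$ meets $\Lambda^+$. Also $\supp\bar v\subset\Lambda^-$, because $\bar v$ is the image of a measure under every $B_{-n,0}$. Finally, $\supp\xi_0\times\supp\xi_0\subset\supp\rho_0$ almost surely.

\emph{Step 2: reaching a given pair.} By (I), there is an admissible path $(x_t,y_t)_{0\le t\le nL}$ from a pair in $\supp\rho_0$ to any given pair in the core. It avoids the diagonal, since its last pair does. By (N1), the definition of $\bar G$ and induction, $(x_t,y_t)\in\supp\rho_t$ for all $t$.

Choose $0\le\chi\in C_c^\infty(\cU_0)$ positive at the parameter used in the last step. For $\xi=\xi_{nL-1}$, consider the measure
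\[
h=\int\chi(u)\,\xi^u\otimes\xi^u\,du,\qquad\xi^u=(T_u)_*\xi.
\]
By (N1) it has a smooth density off the diagonal. With positive probability, this density is positive on a box $O\times O'$ that contains the given pair and misses the diagonal.

Let $\psi_1,\psi_2,\dots$ be a basis of Laplace eigenfunctions, normalized in the supremum norm. Apply Lemma~\ref{line} at block time $n$, where the measure is proportional to $\xi^u$ with $u=u_{nL-1}$. The measure $\xi$, the variable $u$ and the later noise are independent. So we can fix one value of $\xi$, of finite energy, for which $h>0$ on $O\times O'$ and
\begin{equation}\label{wedge}
W(\psi_i\xi^u)\wedge W(\psi_j\xi^u)=0\quad\text{for all }i,j,\text{ for a.e. }u\in\cU_0\text{ and a.e. future.}
\end{equation}

\emph{Step 3: dividing by $h$.} Let $\psi\in C_c^\infty(O)$ and $\psi'\in C_c^\infty(O')$. The quotient of $\psi\otimes\psi'$ by the density of $h$ is smooth. It therefore equals $\sum c_{ij}\psi_i\otimes\psi_j$ with $\sum|c_{ij}|<\infty$. Let $W_k$ be defined like $W$, but with $y$ truncated after $k$ entries. Then $W_k$ is integration against a bounded Borel function, so
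\[
W_k(\psi m)\wedge W_k(\psi'm)=\sum_{i,j}c_{ij}\int\chi(u)\,W_k(\psi_i\xi^u)\wedge W_k(\psi_j\xi^u)\,du.
\]
The integrands are dominated by $|y(\psi_i\xi^u)|\,|y(\psi_j\xi^u)|$. By \eqref{ybound} and $\chi\le Cq$, the resulting majorant has conditional expectation at most
\[
\Upsilon\sum|c_{ij}|\int\chi(u)I(\xi^u)\,du\le C\Upsilon I(\xi)<\infty.
\]
Letting $k\to\infty$ and using \eqref{wedge} gives $W(\psi m)\wedge W(\psi'm)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{simple}]
For $z\in E_0$ and a Borel set $P$, put $w(P,z)=\mathsf pY(\one_P)z$. We use only countably many sets $P$, so null events can be discarded once and for all. Three facts hold.
\begin{itemize}
\item If $\bar P$ misses $\Lambda^+$, then $w(P,z)=0$, because $B_{0,n}\one_P=0$ for some $n$.
\item If $\bar P$ misses $\Lambda^-$, then $w(P,z)=0$. Indeed, the coordinates of $Y(\one_P)z$ have the form $O_0(\one_P\varphi)z$. Writing $z=A_{-n,0}z'$, this equals $O_{-n}(B_{-n,0}^*(\one_P\varphi))z'$, which vanishes for large $n$.
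\item If $P\times P'$ lies in a null box, then $w(P,z)\wedge w(P',z')=0$. This follows term by term from the series defining $Y$.
\end{itemize}
Let $P,P'\in\cP_\eps$ have disjoint closures. By Lemma~\ref{null} and compactness, after a sufficiently fine subdivision every pair of pieces falls under one of these cases. So $w(P,z)\wedge w(P',z')=0$. Only touching cells remain, and therefore
\[
|w(M,z)\wedge w(M,z')|\le C|z||z'|\sum_{P\in\cP_\eps}\|Y(\one_P)\|^2.
\]
By \eqref{diag}, the left side vanishes for all $z,z'\in E_0$. Since $\widehat Ww(M,z)=z$, it follows that $\dim E_0=1$. The second singular value of $A_{0,n}$ is then $O(\vartheta^n)$, so $\lambda^{(2)}<-2\kappa$.
\end{proof}

\section{Proof of Theorems \ref{B}, \ref{C}, \ref{D}, \ref{E}}\label{s:lim}

This section uses only the construction of Section~\ref{s:coc} and the inequality $\lambda^{(2)}<-2\kappa$. Fix $\beta$ with
\begin{equation}\label{beta}
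0<2L\beta<\min(\gamma-\kappa,\,-2\kappa-\lambda^{(2)}),
\end{equation}
where the right side is in block units. We now return to single steps.

\subsection{A determinant estimate}

\begin{lemma}\label{mom}
Let $\tau\ge2$. Let $Y_r$ be functions of $(u_t)_{|t|\le r}$ with $\sum_{r\geq1}\sqrt r\,\|Y_r\|_{L^\tau}<\infty$. Then for any sets $J_r\subset[0,n)$,
\[
\Big\|\sum_r\sum_{j\in J_r}(Y_r-\EE Y_r)\circ\sigma^j\Big\|_{L^\tau}\le C\sqrt n.
\]
\end{lemma}

\begin{proof}
Split $J_r$ into residue classes modulo $2r+1$. Within a class the terms are independent. The Marcinkiewicz--Zygmund inequality then bounds the inner sum by $C\sqrt{rn}\,\|Y_r\|_{L^\tau}$.
\end{proof}

Fix $k$. An \emph{input} of length $\ell$ at time $i$ is a measure obtained from $m$ by applying $\cL_{i-\ell},\dots,\cL_{i-1}$, interspersed with at most $k$ multiplications by nonrandom Borel functions bounded by $1$. An \emph{output} of length $\ell'$ at time $j$ is a function obtained in the same way from $1$ by applying $\cL^*_{j+\ell'-1},\dots,\cL^*_j$.

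\begin{proposition}\label{det}
Let $\xi_1,\xi_2$ be inputs at time $i$, and let $\varphi_1,\varphi_2$ be outputs at time $j\ge i$. Let $\ell_*$ be the sum of their four lengths and $2(j-i)$. For every $\eps>0$ and $n\ge\ell_*$,
\[
\big|\det\big(\ip{\varphi_r}{\cL_{i,j}\xi_s}\big)_{r,s=1,2}\big|\le e^{-\kappa\ell_*-\beta(j-i)+\eps n}
\]
outside an event of probability $O(n^{-\infty})$. For fixed $k$ and $\eps$, this probability bound is uniform in the remaining data.
\end{proposition}

\begin{proof}
If $j-i<2L$, the claim follows from Lemma~\ref{Z}(2). Otherwise move $i$ and $j$ inward to block boundaries, lengthening the inputs and outputs, and use block units.

Absorb the multiplications into the blocks. Only boundedly many blocks change, and each changed block is still bounded for $\sz\cdot$. So the products $D$ still gain a factor $\lesssim e^{-\gamma t}$ over $t$ blocks. Coarse-grained products $\Pi B\cdots B$, applied to a measure of bounded density, are still bounded by a constant times the corresponding $Z$. An incomplete block at either outer end contributes only a bounded density or a bounded function. Now expand an input $\xi$ of length $\ell$ by \eqref{last}, and an output $\varphi$ of length $\ell'$ by \eqref{first}. With \eqref{rules} and Lemma~\ref{Z}(2) we get
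\[
\begin{gathered}
|\Pi B_{t-1}D_{i,t-1}\xi|\lesssim e^{-\kappa'\ell-\gamma(t-i)},\qquad\|O_j(\varphi)\|\lesssim e^{-\kappa'\ell'},\\
\ip\varphi{D_{i,j}\xi}\lesssim e^{-\kappa'(\ell+\ell')-\gamma(j-i)}.
\end{gathered}
\]
Let $t_*=\lfloor(i+j)/2\rfloor$ and $z(\xi)=\sum_{i<t\le t_*}A_{t,t_*}\iota\,\Pi B_{t-1}D_{i,t-1}\xi$. By \eqref{first} and \eqref{Aiota}, $|z(\xi)|\lesssim e^{-\kappa'(\ell+t_*-i)}$ and
\[
\ip\varphi{B_{i,j}\xi}-O_j(\varphi)A_{t_*,j}z(\xi)\lesssim e^{-\kappa'(\ell+\ell'+j-i)-(\gamma-\kappa')(j-i)/2}.
\]
The determinant of the four main terms is at most
\[
\|O_j(\varphi_1)\|\,\|O_j(\varphi_2)\|\,\|\wedge^2A_{t_*,j}\|\,|z(\xi_1)|\,|z(\xi_2)|.
\]
Take $\kappa'$ close to $\kappa$. In view of \eqref{beta}, it remains to prove that for real $\lambda'>\lambda^{(2)}$ and $t\le n$,
\begin{equation}\label{ld}
\PP\big(\|\wedge^2A_{0,t}\|>e^{\lambda't+\eps n}\big)=O(n^{-\infty}).
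\end{equation}

By Kingman's theorem there are $t_0$ and $\delta>0$ such that $X=\log(\delta+\|\wedge^2A_{0,t_0}\|)$ has mean less than $\lambda't_0$. Let $X_r$ be obtained by truncating the series defining each $A_t$ after $r$ terms. It depends only on the blocks in $[-r,t_0)$. The truncation changes $\wedge^2A_{0,t_0}$ by an operator of norm $\lesssim(e^{-\gamma}/\theta)^r$. Since $\log^\tau(1+x)\le Cx^s$ for $s\le\tau$, the norm $\|X-X_r\|_{L^\tau}$ decays exponentially for every $\tau$.

Apply Lemma~\ref{mom} to the differences $X_{r+1}-X_r$. It shows that the centred Birkhoff sums of $X$ along multiples of $t_0$ are $O(\sqrt n)$ in every $L^\tau$. Submultiplicativity and Markov's inequality give \eqref{ld}.
\end{proof}

\begin{lemma}\label{local}
For every $k$ there are $c,\eps>0$ with the following property. Let $0=t_1\le\dots\le t_k\le R$, and let $F_l=f_l(x_{t_l})$ with $f_l$ Borel and $|f_l|\le1$. There is an event of probability $O(R^{-\infty})$, uniformly in these data, outside which the following hold on $\{R_\eps\le R\}$ for all $a\le0$ and $b\ge t_k$.
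\begin{enumerate}
\item $|m_{a,b}(F_1\cdots F_k)-m_{a\vee(-R),\,b\wedge(t_k+R)}(F_1\cdots F_k)|\le e^{-cR}$.
\item If $t_k=R$, the joint cumulant of $F_1,\dots,F_k$ under $m_{a,b}$ is at most $e^{-cR}$ in absolute value.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $R$ is large. Put $F=F_1\cdots F_k$. Shorten the window $[a,b]$ one step at a time, always at the end farther from $[0,t_k]$, as long as the distance $r$ of that end exceeds $R$. At such a step the window lies in $[-2r,2r]$.

At the right end, the quantity
\[
Z_{a,b}Z_{a,b-1}\big(m_{a,b}(F)-m_{a,b-1}(F)\big)
\]
is a determinant as in Proposition~\ref{det}. Its inputs, at time $t_k$, are taken with and without $F$. Its outputs, at time $b-1$, have lengths $1$ and $0$. At the left end the roles of inputs and outputs are exchanged. In both cases $j-i=r-1$. Using $R_\eps\le R$ to bound the two factors $Z$ from below, we see that the step changes the expectation by at most $e^{-\beta(r-1)+C\eps r}$. There are $O(r)$ possible windows for each $r$. Summing over $r>R$ proves (1).

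For (2), apply (1) to all subproducts. This reduces the claim to the $O(R^2)$ windows in $[-R,2R]$. Some gap $t_{l+1}-t_l$ is at least $R/k$. By Proposition~\ref{det}, every mixed moment factorizes across this gap up to $e^{-\beta R/k+C\eps R}$. The cumulant is a polynomial in these moments that vanishes when they factorize exactly.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Fix $f$. By Lemma~\ref{local}(1) and Borel--Cantelli, the bound in item (1) holds for finite windows. Hence $\pi^{a,b}(f)$ converges as $a\to-\infty$, as $b\to\infty$, or both, and the limits obey the same bound. Taking $f\in\mathcal D$ defines the limit measures.

Consider the bounded Borel $f$ for which the limit almost surely equals the integral against the limit measure. This class is closed under bounded pointwise limits, because the convergence in probability is uniform over $|f|\le1$. So it contains every bounded Borel function, which proves (1).

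For $b=\infty$, the same argument, applied one factor at a time, identifies the limits of $m_{a,b}(f_1(x_0)f_2(x_t))$. Taking $f_2=g$ shows that $\nu_\omega$ and $\mu_\omega$ are carried by $X_{0,\infty}$. Equivariance of $\mu$ follows from weak convergence. This proves (2).

For (3), let $a\to-\infty$ in the identity
\[
\pi_\omega^{a,0}(g\cdot f\circ T_{u_0})=\pi_\omega^{a,0}(g)\,\pi_{\sigma\omega}^{a-1,0}(f).
\]
Item (1) applies to the left side because $u_0$ is independent of the past. This gives $\cL_0\eta_\omega=\lambda_\omega\eta_{\sigma\omega}$.

Next apply Lemma~\ref{local}(1) at $\sigma^n\omega$ with $R=n$. By Lemma~\ref{Z}(3) and Borel--Cantelli, almost surely for large $n$,
\begin{equation}\label{forward}
\sup_{N\ge n}\big|m_{0,N}(f(x_n))-\pi_{\sigma^n\omega}^{-\infty,N-n}(f)\big|\le2\|f\|_\infty e^{-cn}.
\end{equation}
For $f=g$ and $N=n$, this says that $Z_{0,n+1}/Z_{0,n}=\lambda_{\sigma^n\omega}+O(e^{-cn})$. The ratio is $e^{-o(n)}$ by Theorem~\ref{A}, so the relative error is also exponentially small. In particular $\lambda_{\sigma^n\omega}>0$ for large $n$, and hence $\lambda>0$ almost surely by recurrence. Multiplying the ratios gives the asymptotics of $Z_{0,n}$. Birkhoff's theorem gives $\EE\log\lambda=-\kappa$.

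\subsection{Proof of Theorem \ref{C}}
By Lemma~\ref{local}(2) with $k=2$, the covariance of $\psi(x_0)$ and $f(x_n)$ under $m_{0,N}$ is almost surely $O(e^{-cn})$, uniformly in $N\ge n$. The two means are given by Theorem~\ref{B}(1) and \eqref{forward}. Decreasing $c$ absorbs the constants.

\subsection{Proof of Theorem \ref{D}}
Assume $|f|\le1$. Let $\operatorname{cum}_{a,b}$ denote joint cumulants under $m_{a,b}$, and define
\[
\Gamma_k(\omega)=\sum_{0=t_1\le\dots\le t_k}\ \sup_{a\le0,\ b\ge t_k}\big|\operatorname{cum}_{a,b}\big(f(x_{t_1}),\dots,f(x_{t_k})\big)\big|,
\]
\[
d_R(\omega)=\sup_{a\le-R,\ b\ge R}|\pi_\omega^{a,b}(f)-\mu_\omega(f)|.
\]
By Lemma~\ref{local} and Borel--Cantelli, almost surely $\Gamma_k<\infty$ and $d_R\to0$. For $N\ge n$,
\begin{equation}\label{mean}
\Big|m_{0,N}(S_n)-\sum_{t<n}\mu_{\sigma^t\omega}(f)\Big|\le4R+\sum_{t<n}d_R(\sigma^t\omega).
\end{equation}
Birkhoff's theorem, followed by $R\to\infty$, gives $m_{0,N}(S_n)/n\to\EE\mu_\omega(f)$ uniformly in $N\ge n$.

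For the fluctuations we discard a small density of times, as in \cite[\S9.2]{AFGNV}. Choose $K$ with $\PP(\Gamma_2+\Gamma_4>K)<\delta/8$. Let $S_n'$ be the sum of $f(x_t)$ over those $t<n$ with $(\Gamma_2+\Gamma_4)(\sigma^t\omega)\le K$. For large $n$, the centred versions of $S_n$ and $S_n'$ differ by at most $\delta n/4$. The second and fourth cumulants of $S_n'$ are $O(n)$, so its fourth central moment is $O(n^2)$. Hence
\[
\sup_{N\ge n}m_{0,N}\big(|S_n/n-\EE\mu_\omega(f)|>\delta\big)=O(n^{-2}).
\]
Finally, $\zeta_N$ has density $\psi/m_{0,N}(\psi(x_0))$ with respect to $m_{0,N}$. If $\nu_\omega(\psi)>0$, this density is bounded uniformly in large $N$.

\subsection{Proof of Theorem \ref{E}}
Under (SA), Lemmas~\ref{Z}(3) and~\ref{local} give $\EE\Gamma_k<\infty$ for all $k$, and $\EE d_R=O(R^{-\infty})$. In particular, the series for $\Sigma^2$ converges absolutely. With $R=\lceil n^{1/4}\rceil$, the right side of \eqref{mean} is almost surely $o(\sqrt n)$. So it suffices to treat $\tilde S_n=(S_n-m_{0,N}(S_n))/\sqrt n$.

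The $k$th cumulant of $S_n$ under $m_{0,N}$ is at most $k!\sum_{t<n}\Gamma_k(\sigma^t\omega)=O(n)$ in absolute value. So the cumulants of $\tilde S_n$ of order at least three tend to zero.

For the variance, let $s(\omega)$ be the integrand defining $\Sigma^2$, and put
\[
e_R=\sup_{a\le-R,\ R\le n'\le b}\Big|\Var_{m_{a,b}}(f(x_0))+2\sum_{0<t<n'}\Cov_{m_{a,b}}(f(x_0),f(x_t))-s\Big|.
\]
Then $e_R\le4\Gamma_2$ and $e_R\to0$ almost surely, so $\EE e_R\to0$. The difference between $\Var_{m_{0,N}}(S_n)$ and $\sum_{t<n}s(\sigma^t\omega)$ is at most $\sum_{t<n}e_R(\sigma^t\omega)$ plus $2R$ boundary terms. Each boundary term is at most $4\Gamma_2(\sigma^t\omega)=o(n)$. Birkhoff's theorem gives $\Var(\tilde S_n)\to\Sigma^2$, uniformly in $N\ge n$.

Finally, apply Lemma~\ref{local}(2) with $f_1$ a multiple of $\psi$. It shows that the joint cumulants of $\psi(x_0)$ and one or more copies of $S_n$ are almost surely bounded in $n$ and $N$. Hence $m_{0,N}(\psi(x_0)\tilde S_n^k)$ converges to $\nu_\omega(\psi)$ times the $k$th moment of $\mathcal N(0,\Sigma^2)$. Dividing by $m_{0,N}(\psi(x_0))$ and using the method of moments completes the proof.

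\appendix
\section{Proof of Proposition \ref{sine}}\label{s:app}

Constants $c,C$ in this appendix depend on $r$ and the noise, but not on $K$ or the hole. Decreasing $r$, we assume that $r$ is small and $B(z_0,2r)\subset G$.

\subsection{A lower bound for survival}
A \emph{standard curve} is a $C^1$ curve of length $r$ in $B(z_0,2r)$ whose tangents satisfy $|dx|\le|dy|$. Since $U_u$ is $C^1$-close to the identity, its image of a standard curve contains an arc with $|dx|\le2|dy|$, of vertical extent at least $c$, on which $|\cos2\pi y|\ge c$. Similarly, $U_{u'}^{-1}B(z_0,r)$ contains a square of side $c$ on which $|\cos2\pi x|\ge c$.

Along the arc, $x'$ sweeps across the horizontal side of this square at least $cK$ times. During each sweep, the second coordinate of $f_K$ winds around the circle at least $cK$ times. So the $f_K$-image of the arc contains $cK^2$ disjoint, almost vertical arcs of length $1/2$ with midpoints in the square. The $U_{u'}$-image of each of them contains a standard curve.

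Thus after $n$ steps a standard curve has $(cK^2)^n$ disjoint surviving pieces that map onto standard curves. Since $\|DT\|\le CK^2$, each piece has length at least $r(CK^2)^{-n}$. Integrating over vertical segments gives
\begin{equation}\label{lower}
Z_{0,n}\ge c_0^n\qquad\text{for all }n\text{ and }\omega,
\end{equation}
with $c_0>0$ independent of $K$. In particular $\kappa\le\log(1/c_0)$.

\subsection{The two-point operator}
Take $p=1$, $L=1$ and $\Pi\xi=\xi(M)m$. We claim that
\begin{equation}\label{small}
\|(Q\otimes Q)\cK\|\to0\qquad\text{as }K\to\infty.
\end{equation}

First consider a pair at distance $t<\delta$. Write its image under $U_u$ as $(z,z+th)$, with $z=(x,y)$. By the spanning property, $(z,h)$ has a bounded density on $\TT^2\times\{|h|\le C\}$, uniformly in the pair. Let $\Delta$ be the distance from $f_K(z)$ to $f_K(z+th)$. Since $f_K$ preserves area, $\PP(\Delta<st)\le Cs^2$ for all $s>0$.

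The first coordinates of the two images differ by
\[
th_1+2K\sin(\pi th_2)\cos(2\pi y+\pi th_2).
\]
For uniform $y$, the cosine falls in a set of length $\ell$ with probability at most $C\sqrt\ell$. Hence
\[
\PP(\Delta<st)\le C\int_{|h|\le C}\min\Big(1,\ s\delta+\frac s{K|h_2|}\Big)^{1/2}dh.
\]
By dominated convergence, $\EE[t/\Delta]=\int_0^\infty\PP(\Delta<st)s^{-2}\,ds$ tends to $0$ as $(\delta,1/K)\to0$, uniformly over these pairs. So their contribution to \eqref{small} is as small as we wish.

Now fix $\delta$ and consider pairs at distance at least $\delta$. With $\mathrm e(s)=e^{2\pi is}$ and $k,l\in\mathbb Z^2$, the integral $\int\mathrm e(k\cdot z+l\cdot f_Kz)\,dz$ equals
\[
\int\mathrm e\big((k_1+l_1)x'+l_2K\sin2\pi x'\big)\,dx'\int\mathrm e\big((k_2+l_2)y-k_1K\sin2\pi y\big)\,dy.
\]
This tends to $0$ if $l\ne0$. Hence $(f_K\times f_K)_*\rho\to m\otimes m$ weak$^*$ in $L^\infty$, for every probability $\rho$ with bounded density. The convergence is uniform over the compact family given by (N2) for $U_u$.

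Averaging over $u'$ is an integral operator that preserves $m\otimes m$. It turns bounded weak$^*$ convergence into bounded almost everywhere convergence, and so into convergence in $\fM$. Since $Qm=0$, this proves \eqref{small}.

\subsection{Conclusion}
By \eqref{small}, the conclusion of Lemma~\ref{key} holds for every hole, with $N_j<e^{-\gamma}$ and $\gamma=\gamma(K)\to\infty$. Take $\theta=e^{-\gamma/2}$, which is less than $e^{-\kappa}$ for large $K$. Since $\Pi B_0\xi=\xi(G)m$, \eqref{rules} gives $\EE\|A_0\|\le C$. The operator $A_0$ is within $\theta$ of a rank one operator, so $\|\wedge^2A_0\|\le\theta\|A_0\|$. Thus $\lambda^{(2)}\le C-\gamma/2$. Section~\ref{s:lim} therefore applies for large $K$, and we may take $\beta>3\log(1/c_0)$.

It remains to check (SA). Put $Y_1=\log Z_{0,1}$ and
\[
Y_n=\log\frac{Z_{0,n}Z_{1,n-1}}{Z_{0,n-1}Z_{1,n}}\quad(n\ge2),\qquad\text{so that}\qquad\log Z_{0,n}=\sum_{\ell=1}^n\sum_{j=0}^{n-\ell}Y_\ell\circ\sigma^j.
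\]
By \eqref{lower}, $|Y_n|\le Cn$. By Proposition~\ref{det} and \eqref{lower}, $|e^{Y_n}-1|\le e^{-cn}$ outside an event of probability $O(n^{-\infty})$. So $\|Y_n\|_{L^\tau}=O(n^{-\infty})$ for every $\tau$. Lemma~\ref{mom} gives $\|\log Z_{0,n}-\EE\log Z_{0,n}\|_{L^\tau}=O(\sqrt n)$. Also $\frac1n\EE\log Z_{0,n}\to-\kappa$ by bounded convergence. Markov's inequality now yields (SA).

\begin{thebibliography}{99}
\bibitem{Arn} L. Arnold, \emph{Random Dynamical Systems}, Springer, 1998.
\bibitem{AFGNV} J. Atnip, G. Froyland, C. Gonz\'alez-Tokman, Y. Nakano and S. Vaienti, Conditional limit theorems in dynamical systems, arXiv:2611.23662.
\bibitem{AFGV} J. Atnip, G. Froyland, C. Gonz\'alez-Tokman and S. Vaienti, Thermodynamic formalism and perturbation formulae for quenched random open dynamical systems, \emph{Dissertationes Math.} (2024).
\bibitem{BS} P. Baxendale and D. Stroock, Large deviations and stochastic flows of diffeomorphisms, \emph{Probab. Theory Related Fields} 80 (1988).
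\bibitem{BBP} J. Bedrossian, A. Blumenthal and S. Punshon-Smith, Almost-sure exponential mixing of passive scalars by the stochastic Navier--Stokes equations, \emph{Ann. Probab.} 50 (2022).
\bibitem{BH} S. Ben Ovadia and Y. Hafouta, Thermodynamic formalism out of equilibrium, Part III: local limit theorem and statistical properties, arXiv:2609.12104.
\bibitem{BCG} A. Blumenthal, M. Coti Zelati and R. Gvalani, Exponential mixing for random dynamical systems and an example of Pierrehumbert, \emph{Ann. Probab.} 51 (2023).
\bibitem{BDM} H. Bruin, M. Demers and I. Melbourne, Existence and convergence properties of physical measures for certain dynamical systems with holes, \emph{Ergodic Theory Dynam. Systems} 30 (2010).
\bibitem{DWY} M. Demers, P. Wright and L.-S. Young, Escape rates and physically relevant measures for billiards with small holes, \emph{Comm. Math. Phys.} 294 (2010).
\bibitem{DY} M. Demers and L.-S. Young, Escape rates and conditionally invariant measures, \emph{Nonlinearity} 19 (2006).
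\bibitem{DKK} D. Dolgopyat, V. Kaloshin and L. Koralov, Sample path properties of the stochastic flows, \emph{Ann. Probab.} 32 (2004).
\bibitem{ELR} M. Engel, J. Lamb and M. Rasmussen, Conditioned Lyapunov exponents for random dynamical systems, \emph{Trans. Amer. Math. Soc.} 372 (2019).
\bibitem{GQ} C. Gonz\'alez-Tokman and A. Quas, A semi-invertible operator Oseledets theorem, \emph{Ergodic Theory Dynam. Systems} 34 (2014).
\bibitem{JOAY} J. Jacobs, E. Ott, T. Antonsen and J. Yorke, Modeling fractal entrainment sets of tracers advected by chaotic temporally irregular fluid flows using random maps, \emph{Physica D} 110 (1997).
\bibitem{KG} H. Kantz and P. Grassberger, Repellers, semi-attractors, and long-lived chaotic transients, \emph{Physica D} 17 (1985).
\bibitem{Kes} H. Kesten, Sums of stationary sequences cannot grow slower than linearly, \emph{Proc. Amer. Math. Soc.} 49 (1975).
\bibitem{LY} F. Ledrappier and L.-S. Young, Dimension formula for random transformations, \emph{Comm. Math. Phys.} 117 (1988).
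\bibitem{LNN} J. Lepp\"anen, Y. Nakajima and Y. Nakano, Functional correlation bound for random Lasota--Yorke maps with holes and its applications to conditional normal approximations, preprint.
\bibitem{LL} Z. Lian and K. Lu, Lyapunov exponents and invariant manifolds for random dynamical systems in a Banach space, \emph{Mem. Amer. Math. Soc.} 206 (2010).
\bibitem{Nan} C. Nan, Invariant and conditionally invariant measures for random open interval maps with countably many branches, arXiv:2603.19586.
\bibitem{PY} G. Pianigiani and J. Yorke, Expanding maps on sets which are almost invariant: decay and chaos, \emph{Trans. Amer. Math. Soc.} 252 (1979).
\bibitem{Zw} R. Zwanzig, \emph{Nonequilibrium Statistical Mechanics}, Oxford University Press, 2001.
\end{thebibliography}

\end{document}
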